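# The optimal stable range for the Khovanov–Rozansky homology of positive braid links

Claude

*Autonomous unpublished manuscript*

## Abstract

We define the waist of a closed positive braid diagram and show that, in a range of homological degrees determined by the waist, the integral $sl(N)$ homology of the link is the stable homology of torus links. We find the exact range for every number of strands, every waist and every $N\ge2$. Its first case is Stošić's theorem that the first homology group of a positive braid knot vanishes.

We also find the exact stable range for torus links, and compute the $sl(N)$ homology of all non-split positive braid links up to homological degree three. Finally, we prove that the only homologically thin prime positive braid links are the $(2,k)$ torus links.

**Key-words:** Khovanov homology, Khovanov–Rozansky homology, positive braid, torus link, stable homology, homological thickness

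## 1. Introduction

### 1.1 Brief historical review

In [Kh1] Khovanov asked two questions about positive braid knots. Is the first homology group always trivial? Is every prime one, apart from the $(2,k)$ torus knots, homologically thick?

Stošić [St] answered the first question affirmatively, for Khovanov homology and for rational $sl(N)$ homology, and the second for torus knots. He also proved that the homology of the torus link $T_{n,k}$ stabilizes as $k$ grows. For $k\ge n$ he obtained stability in homological degrees less than $n+k-2$.

The vanishing theorem has since been extended in low degrees. For Khovanov homology, Kegel, Manikandan, Mousseau and Silvero [KMMS] computed the first group of positive links. Cheng [Ch] computed the second group of fibered positive links and found 2-torsion in the third group of nontrivial fibered positive knots. Del Valle Vílchez, González-Meneses and Silvero [DGS] reached degree three for positive 3-braids, and higher degrees as the Garside infimum grows. For triply graded homology, Li [Li] treated three extreme degrees of positive braid links; see also [BM]. The corresponding coefficients of the Jones polynomial were studied by Stoimenow [Sto].

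Concerning stability, Rozansky [Ro] showed for $N=2$ that each full twist extends the stable range by $2(n-1)$. Islambouli and Willis [IW] and Abel and Willis [AW] considered general positive braids. By [AW, Theorem 1.2], a positive braid containing $(\sigma_1\cdots\sigma_{n-1})^k$ as a subword has the homology of $T_{n,k}$ in degrees less than $k$.

### 1.2 Link homology of positive braids

Let $D$ be the closure of a positive word $\sigma_{p_1}\cdots\sigma_{p_M}$ on $n\ge2$ strands. A *circuit* is a sequence $(l_t)_{t\in\mathbb Z/M}$ in $\{1,\dots,n-1\}$, and its *cost* is
$$\sum_t|l_t-l_{t-1}|+2\,\#\{t: l_t=p_t\}.$$
The *waist* of $D$ is the least cost of a circuit. It is an even number. Geometrically, a circuit is a curve going once around the braid axis between the first and the last Seifert circle. Its cost is the number of times it meets $D$, with a crossing counted twice.

We write $H_N^{i,j}$ for integral $sl(N)$ homology, with the $q$-grading $j$ normalized so that $H_N^0$ begins at $j=0$. The stable homology on $n$ strands is denoted $H_N(T_{n,\infty})$. Throughout, $N\ge2$, $k\ge1$, and
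$$k=mn+r,\qquad 0\le r<n.$$
Put
$$R(n,k)=\begin{cases}2(k-m)&\text{if }2r\le n+1,\\ 2(k-m)-1&\text{if }2r\ge n+2.\end{cases}$$

**Theorem 1.** *If $D$ is a closed positive $n$-strand braid of waist at least $2k$, then*
$$H_N^{i,j}(D)\cong H_N^{i,j}(T_{n,k})\cong H_N^{i,j}(T_{n,\infty})\qquad\text{for all } i<R(n,k)\text{ and all }j.$$
*For all $n$, $k$ and $N$ there is such a $D$ for which $H_N^{R(n,k),\,2k+2}(D)$ and the corresponding stable group have different ranks.*

Every non-split closed positive braid has waist at least 2, and $R(n,1)=2$. So the case $k=1$ is the vanishing theorem of [St]. For large $n$ the range is about twice that of [AW]. For torus links themselves the correction term in $R$ is not needed.

**Theorem 2.** *We have $H_N^{i,j}(T_{n,k})\cong H_N^{i,j}(T_{n,\infty})$ for all $i<2(k-m)$ and all $j$. For $(i,j)=(2(k-m),\,2k+2)$ the ranks differ.*

The case $k=2$ of Theorem 1 gives the next two homology groups of all non-split positive braid links.

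**Theorem 3.** *Let $L$ be a non-split positive braid link with $P_0$ prime factors that are Hopf links and $P_1$ other prime factors. Then $H_N^1(L)=0$, and $H_N^2(L)$ is free of graded rank*
$$q^4(1+q^2+\dots+q^{2N-4})\big(P_1+P_0(1+q^2+\dots+q^{2N-2})\big).$$
*The group $H_N^{3,j}(L)$ is $(\mathbb Z/N)^{P_1}$ for $j=2N+2$, is $\mathbb Z^{P_1}$ for $j=2N+4,2N+6,\dots,4N$, and is trivial otherwise.*

From this we deduce the answer to Khovanov's second question.

**Theorem 4.** *If $L$ is a prime positive braid link other than a torus link $T_{2,k}$, then $\operatorname{rank}H_N^{4,6}(L)>0$. In particular, the Khovanov homology of $L$ occupies at least three diagonals.*

The method of resolving crossings and pulling a thick edge through the diagram is from [St]. It was applied to braids containing a torus braid in [IW, AW]. The new ingredient is an estimate for this process that loses nothing when other thick edges are in the way.

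### 1.3 Organization of the paper

Section 2 fixes notation and states the results that we quote. Section 3 relates the waist to torus braids, and Section 4 contains the estimates for thick edges. The isomorphisms of Theorems 1 and 2 are proved in Section 5, and their sharpness in Section 6. Theorems 3 and 4 are proved in Section 7.

## 2. Notation and definitions

### 2.1 The $sl(N)$ complex

We use the integral version [QR, RW] of the homology of [KR]. For $N=2$ it is Khovanov homology. The shifts $[1]$ and $\{1\}$ raise the homological degree and the $q$-degree, respectively.

Let $E_p$ be the thick edge joining the strands at positions $p$ and $p+1$. We say that $E_p$ and $\sigma_p$ lie in *column* $p$. We put $e_p=E_p[1]\{1\}$ and call it a *thick letter*. The complex of a positive crossing is
$$\sigma_p=(\,1\to e_p\,),$$
with the identity web in degree 0. A word also denotes its complex. Smoothing a crossing, that is, deleting a letter $\sigma_p$, gives a quotient complex. The kernel is obtained by replacing that letter with $e_p$.

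We use the following standard relations (see [QR]). The $\sigma_p$ satisfy the braid relations up to homotopy equivalence. Letters whose columns differ by at least two commute. Finally,
$$E_p\sigma_p\simeq\sigma_pE_p\simeq E_p[1]\{2\},\tag{1}$$
$$E_p\sigma_l\sigma_p\simeq\sigma_l\sigma_pE_l\qquad(|p-l|=1).\tag{2}$$

The closure of a word $w$ has a complex $C(w)$ of free abelian groups, with homology $H_N(w)$. We normalize it so that the empty word has graded rank $(1+q^2+\dots+q^{2N-2})^n$. For a positive braid word, $C^0$ then begins with one copy of $\mathbb Z$ in $q$-degree 0, and $C^1$ lies in $q$-degrees at least 2. So $H_N^{0,0}=\mathbb Z$, and the normalized groups depend only on the link.

We put $\delta=\sigma_1\cdots\sigma_{n-1}$, so that $T_{n,k}$ is the closure of $\delta^k$. The half twist is denoted by $\Delta$.

### 2.2 Triply graded homology

In this subsection the coefficients are rational. The mirror complex $\bar C(w)$ is built from the complexes $(E_p\to1)$. We grade it by the number $i$ of thick edges, so its differential lowers $i$. Its homology is dual to $H_N(w)\otimes\mathbb Q$.

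Reading $E_p$ as a Soergel bimodule and taking Hochschild cohomology in place of the closure gives complexes $HH^a(w)$, $0\le a\le n$. These compute triply graded homology [Kh2]. The relations of Section 2.1 also hold for complexes of bimodules, with the same shifts in $i$. We quote three results.

**(F1)** (Rasmussen [Ra, Section 5]; see also [BGHW, Section 3].) There is an exact sequence of complexes
$$0\to HH^n(w)\to\dots\to HH^0(w)\to\bar C(w)\to0,$$
defined separately at each vertex of the cube of resolutions. This is the statement that the homology $H^\pm$ of a closed braid graph lies in the extreme horizontal degree and equals its $sl(N)$ space.

**(F2)** (Hogancamp and Mellit [HM].) The homology of $HH^a(\delta^k)$ vanishes for odd $i$.

**(F3)** (Ballinger, Gorsky, Hogancamp and Wang [BGHW, Theorem 1.1].) Give $\mathbb Q[u_0,\dots,u_{n-1}]\otimes\Lambda[\xi_0,\dots,\xi_{n-1}]$ the differential $d\xi_p=\sum_{p_1+\dots+p_N=p}u_{p_1}\cdots u_{p_N}$. Let $u_p$ and $\xi_p$ have bidegrees $(2p,2p+2)$ and $(2p+1,2p+2N)$. Then the rank of $H_N^{i,j}(T_{n,\infty})$ is at most the dimension of the homology of this algebra in bidegree $(i,j)$.

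We use (F1) and (F2) only for the last degree of the stable range, and (F3) only for sharpness when $n$ divides $k$.

## 3. Positive braids and the torus braid

We give coordinates to the crossings of the infinite torus braid. Let
$$G=\{(x,y)\in\mathbb Z^2: 0<x-y<n\},$$
with the product order. (This is the familiar Auslander–Reiten quiver $\mathbb ZA_{n-1}$.) We call $(x,y)$ a *crossing* in *column* $x-y$ and of *height* $\operatorname{ht}(x,y)=x+y$. Crossings in equal or adjacent columns are comparable, and these comparisons generate the order. The map
$$\theta(x,y)=(y+n,x)$$
is an order automorphism. It satisfies $\theta X>X$ and raises heights by $n$.

A *section* is a nonempty proper downward closed subset $J\subset G$. Let $F_l(J)$ be its largest element in column $l$, and let $h_l(J)$ be the height of that element. Then $F_{l+1}(J)$ is either $F_l(J)+(1,0)$ or $F_l(J)-(0,1)$. So sections correspond to sequences with $h_l\equiv l\pmod 2$ and $|h_{l+1}-h_l|=1$.

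For sections $J\subset J'$, a *word from $J$ to $J'$* lists $J'\setminus J$ compatibly with the order, a crossing in column $l$ being written $\sigma_l$. Any two such words differ by commutations. The closure of a word from $J$ to $J+(k,k)$ is the quotient of the infinite diagram by a translation, so it does not depend on $J$. Taking $J=\{y\le0\}$ shows that it is the closure of $\delta^k$.

**Lemma 1.** *The closure of a positive word $w$ has waist at least $2k$ if and only if, for some section $J$, it is possible to obtain $w$ by inserting letters into a word from $J$ to $J+(k,k)$.*

**Proof:** Write $w=\sigma_{p_1}\cdots\sigma_{p_M}$ and extend it periodically. The second condition says that there are integers $h(t,l)\equiv l\pmod 2$ with $h(t+M,l)=h(t,l)+2k$ and $|h(t,l+1)-h(t,l)|=1$, such that $h(t,l)-h(t-1,l)$ is 0 for $l\ne p_t$ and is 0 or 2 for $l=p_t$. If they exist, following $h$ along a circuit shows that the circuit costs at least $2k$.

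For the converse we use the usual shortest path construction of a potential. Consider paths with steps $(t,l)\to(t,l\pm1)$ of cost 1, and steps $(t-1,l)\to(t,l)$ of cost 2 if $l=p_t$ and 0 otherwise.

A path from $(t,l)$ to $(t+aM,l)$ costs at least $2ka$. To see this, sort, for each letter of $w$, the $a$ columns in which the path passes that letter. This produces $a$ circuits, and sorting does not increase the total cost.

Now let $h(t,l)-1$ be the minimum of $2ka+\operatorname{cost}(\gamma)$, over all $a\in\mathbb Z$ and all paths $\gamma$ from $(aM,1)$ to a point $(t',l)$ with $t'\ge t$. Such a path extends at bounded cost to a point $(a'M,1)$ with $a'M\ge t$, so the previous paragraph shows that the minimum exists. By definition $h$ is nondecreasing in $t$ and has the required parity and periodicity. The other conditions follow by appending one step to a path. ∎

We now label the strands by residues modulo $n$. If $F_l(J)=(u,v)$, we declare the set of strands at positions $1,\dots,l$ to be
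$$\Lambda_l(J)=\{v+1,\dots,u\}\bmod n.$$
These sets are nested. Adding a crossing $(x,y)$ in column $l$ changes only $\Lambda_l$, where it replaces $y$ by $x$. So the labels are consistent, and $(x,y)$ is a crossing of the strands $x$ and $y$. The crossings of two given strands form one orbit of $\theta$.

**Lemma 2.** *Let $F_l(J)=(u,v)$, $a\in\Lambda_l(J)$ and $b\notin\Lambda_l(J)$. The last crossing $X=(x,y)$ of the strands $a$ and $b$ in $J$ satisfies $x\equiv a$, $y\equiv b$ and*
$$u-n<y\le v<x\le u.$$
*In particular, $X\le F_l(J)$ and $\theta X\ge F_l(J)+(1,1)$.*

**Proof:** Choose representatives $x$ and $y$ satisfying the inequalities. Then $(x,y)\in J$ and $\theta(x,y)\notin J$. ∎

Let $X_l(J)=(x,y)$ be the last crossing in $J$ of the strands at positions $l$ and $l+1$. With $F_l(J)=(u,v)$, the sets $\Lambda_{l\pm1}$ give
$$x=\begin{cases}v+1&\text{if }(u,v+1)\in J,\\ u&\text{otherwise,}\end{cases}\qquad y=\begin{cases}u+1-n&\text{if }(u+1,v)\in J,\\ v&\text{otherwise.}\end{cases}\tag{3}$$

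## 4. Sliding a thick edge

In this section we ignore the $q$-grading. Given complexes $Z_\alpha$, let $\langle Z_\alpha\rangle$ be the smallest class containing them that is closed under homotopy equivalence, extensions, the shift $[1]$, and left multiplication by the $E_p$. It is then also closed under left multiplication by the $\sigma_p$. If $Z\in\langle Z_\alpha\rangle$, then $Zw\in\langle Z_\alpha w\rangle$. Each member of $\langle E_l[d_l]\rangle_l$ is homotopy equivalent to a complex in degrees at least $\min d_l$.

We always have $E_lE_c\in\langle E_c\rangle$, and also $E_lE_c\in\langle E_l\rangle$ if $|l-c|\ne1$. Resolving $\sigma_p$ on the right side of (2) and using (1) gives
$$E_p\sigma_l\sigma_p\in\langle E_l[1]\rangle\qquad(|p-l|=1).\tag{4}$$

### 4.1 Permutation braids

A permutation braid is a positive braid in which any two strands cross at most once. If two strands that are adjacent at one end of it cross, braid relations bring their crossing to that end.

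**Lemma 3.** *Let $w$ be a permutation braid. Suppose that the strands $a,b$ starting at positions $p,p+1$ do not cross, and end at positions $\alpha<\beta$. Call a strand left if it starts at a position $\le p$, and right otherwise. For $\alpha\le l<\beta$, let $d(l)$ be the number of left strands ending at positions $>l$ plus the number of right strands ending at positions $\le l$. Put $\mathcal A=\langle E_l[d(l)]:\alpha\le l<\beta\rangle$. Then:*

(a) *$E_pw\in\mathcal A$.*

(b) *If $\beta=\alpha+1$, then $E_pw\simeq wE_\alpha$.*

(c) *If $\alpha\le c<\beta$, then $E_pwE_c\in\mathcal A$, unless $\alpha<c<\beta-1$ and $d(c-1)=d(c+1)=d(c)-1$.*

In the excluded case of (c) we call $c$ a *peak*.

**Proof:** (a) We use induction on the length of $w$. The first letter is not $\sigma_p$. If it commutes with $E_p$, we move it to the left, which does not change $d$. By symmetry we may therefore assume that $w=\sigma_{p+1}w'$. Let $f$ be the strand starting at position $p+2$.

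If $f$ crosses $a$, then $w=\sigma_{p+1}\sigma_pw''$, and $E_pw\in\langle E_{p+1}w''[1]\rangle$ by (4). The function of the pair $a,b$ in $w''$ is $d-1$, so we are done by induction.

Otherwise $f$ ends at a position $\gamma$ with $\alpha<\gamma<\beta$. The complex $E_pw$ is an extension of $E_pw'$ and $E_pE_{p+1}w'[1]$. In $w'$, the pair $a,f$ has the function $d$ on $[\alpha,\gamma)$, and the pair $f,b$ has the function $d-1$ on $[\gamma,\beta)$. By induction, both terms lie in $\mathcal A$.

(b) We use the same induction with (2). The last case cannot occur.

(c) Let $f$ and $f'$ be the strands ending at positions $c$ and $c+1$. If $c>\alpha$, then $d(c-1)-d(c)$ is $1$ for left $f$ and $-1$ for right $f$. If $c<\beta-1$, then $d(c+1)-d(c)$ is $1$ for right $f'$ and $-1$ for left $f'$.

If $f$ is left and $f'$ is right, every $E_lE_c[d(l)]$ therefore lies in $\mathcal A$, and we apply (a). If $f$ is right and $f'$ is left, then $c$ is a peak. By symmetry, it remains to treat the case in which both are right. Note that $f\ne b$.

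If $f'=b$, then $w=w'\sigma_c$, and $E_pwE_c\simeq E_pw'E_c[1]$ by (1). By (a) for $w'$, this lies in $\langle E_lE_c[d(l)+1]:\alpha\le l<c\rangle\subset\mathcal A$.

If $f'\ne b$, write $w=w_1w_2$, where $w_1$ involves only the strands starting at positions $\ge p+2$, and these strands do not cross each other in $w_2$. The strands of $w_2$ ending at $c,c+1$ then start at adjacent positions $c',c'+1$ with $c'\ge p+2$. By (b), $E_pwE_c\simeq w_1E_{c'}E_pw_2$. The braid $w_2$ has the same function $d$, so (a) finishes the proof. ∎

### 4.2 The torus braid with thick edges

Fix a section $J$ and a column $p$. Let $a,b$ be the strands at positions $p,p+1$, and put $X=X_p(J)=(x,y)$. For a section $I\supset J$ put
$$g_I(l)=h_l(I)-h_p(J).$$
If $\theta X\notin I$, we call a column *inner* when it lies between $a$ and $b$ at $I$. By Lemma 2, inner columns satisfy $X\le F_l(I)$.

**Lemma 4.** *If $\theta X\notin I$, then parts (a) and (c) of Lemma 3 hold for any word from $J$ to $I$, with $d=g_I$ on the inner columns.*

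**Proof:** The crossings of $I\setminus J$ that are not $\ge X$ can be listed first. None of them lies in column $p-1$, $p$ or $p+1$, because a crossing outside $J$ in those columns exceeds $F_p(J)\ge X$. So they commute with $E_p$, and we may add them to $J$.

Every remaining crossing $Z$ satisfies $\theta Z\ge\theta X$, so $\theta Z\notin I$. Hence the word is now a permutation braid in which $a$ and $b$ do not cross.

It remains to compute $d(l)$, which is the size of the symmetric difference of $\Lambda_p(J)$ and $\Lambda_l(I)$. Let $F_p(J)=(u,v)$ and $F_l(I)=(u',v')$. Both satisfy the inequalities of Lemma 2 with $(x,y)$.

If $u'<u$, then $x\ne u$, so (3) gives $(u,x)=(u,v+1)\in J$. But then $(u'+1,v'+1)\le(u,x)$ lies in $I$, which is false. Similarly, $v'<v$ would give $(u'+1,v'+1)\le(y+n,v)=(u+1,v)\in J$. Thus $u'\ge u$ and $v'\ge v$.

The intervals $(v,u]$ and $(v',u']$ both contain $x$ and lie in $(y,y+n)$. Hence $d(l)=(u'-u)+(v'-v)=g_I(l)$. ∎

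The next proposition says that a thick edge gains one homological degree for each unit of height, and loses one for each later crossing of its two strands. Other thick edges do not weaken this bound.

**Proposition 1.** *Let $w$ be obtained from a word from $J$ to $J'$ by inserting any letters $e_c$ and $\sigma_c$. Let $\nu_l$ be the largest integer with $\theta^{\nu_l}X\le F_l(J')$. Then $E_pw$ belongs to*
$$\mathcal B=\langle\,E_l[\,g_{J'}(l)-\nu_l\,]:1\le l<n\,\rangle.$$

**Proof:** Since $\sigma_c$ is an extension of $1$ and $e_c$, we may assume that all inserted letters are thick. We use induction on the length of $w$.

Call $E_c[d]$ *admissible at a section $I$* if
$$\theta^{\,d-g_I(c)}X_c(I)\ge X.$$
Suppose this holds and $w'$ is a proper final segment of $w$ beginning at $I$. We claim that $E_c[d]\,w'\in\mathcal B$. By induction it lies in the class generated by the complexes $E_l[d+h_l(J')-h_c(I)-\nu'_l]$, where $\theta^{\nu'_l}X_c(I)\le F_l(J')$. Admissibility gives $\nu'_l-d+g_I(c)\le\nu_l$. So each of these shifts is at least $g_{J'}(l)-\nu_l$, as claimed.

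Let $w_1$ be the longest initial segment of $w$ that contains neither a thick letter nor the crossing $\theta X$. Let $I$ be the section where it ends, and write $g=g_I$. If $w_1=w$, we are done by Lemma 4, because $\nu_l\ge0$ for inner $l$. Otherwise it suffices to show that the product of $E_pw_1$ with the next letter lies in a class generated by admissible complexes.

*Suppose that the next letter is $\theta X$.* There is then a single inner column $l$, and $E_pw_1\sigma_l\in\langle E_l[g(l)+1]\rangle$ by Lemma 4 and (1). At the new section, $g(l)$ has grown by 2 and $X_l=\theta X$. So this generator is admissible.

*Suppose that the next letter is $e_c$.* If a column $l$ is inner or adjacent to an inner column, then
$$\theta X_l(I)\ge F_l(I)+(1,1)\ge X.$$
So $E_l[d]$ is admissible for every $d\ge g(l)+1$. If $c$ is inner and not a peak, part (c) of Lemma 4 finishes the argument.

Otherwise we use part (a), and consider $E_lE_c[g(l)+1]$ for inner $l$. The previous observation covers this term unless $|l-c|=1$ and $g(c)=g(l)+1$. In that case the term lies in $\langle E_c[g(c)]\rangle$, and we must show that $X_c(I)\ge X$. Put $F_c(I)=(u,v)$, so that $(u,v)\ge F_l(I)\ge X$. We apply (3) and Lemma 2.

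- If $c$ is a peak, then $X_c(I)=(u,v)\ge X$.
- If $c=l+1$ is not inner, then $b$ is at position $c$, and $X_c(I)=(u,y')$ with $y'>u-n$. We have $u\equiv y$ and $u>y$, so $y\le u-n<y'$.
- If $c=l-1$ is not inner, then $a$ is at position $c+1$, and $X_c(I)=(x',v)$ with $x'>v$. We have $x\equiv v$ and $x\le u<v+n$, so $x\le v<x'$.

In each case $X_c(I)\ge X$. ∎

### 4.3 Closing the braid

We say that a closed diagram *starts in degree $d$* if planar isotopy and the relations of Section 2.1 turn it into the closure of a word that is homotopy equivalent to a complex in degrees $\ge d$. Put
$$s=2(k-m),\qquad s_0=2k-\Big\lfloor\frac{2k-2}{n}\Big\rfloor .$$
Then $s_0=s+1$ if $r=0$, $s_0=s$ if $0<2r\le n+1$, and $s_0=s-1$ otherwise. Hence $R(n,k)=\min(s,s_0)$.

**Proposition 2.** *Insert at least one thick letter into a word from $J$ to $J+(k,k)$. The closure starts in degree $s_0$.*

**Proof:** The point is to choose where to cut the closed diagram. Extend the word periodically. Consider a thick letter in column $c$ at the section $I$. Its *height* is $h_c(I)$. Its *left* and *right sides* are the crossings $F_c(I)+(0,1)$ and $F_c(I)+(1,0)$, when these belong to $G$.

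Give the letter weight $c$ if its right side precedes it and its left side follows it. Give it weight $n-c$ in the opposite situation, and weight 0 otherwise. We use induction on the total weight in one period.

*Preparing the cut.* If a period contains at least $2k$ thick letters, the diagram starts in degree $2k\ge s_0$. Otherwise some integers are *free*, meaning that no thick letter has that height. Let $G_t$ be the section of all crossings of height $\le t$, and let $W_t$ be the product of the crossings of height $t$.

Suppose that a letter $A$ precedes a letter $B$ in an equal or adjacent column. Then $\operatorname{ht}B\ge\operatorname{ht}A-1$ if $B$ is thick, and $\operatorname{ht}B\ge\operatorname{ht}A+1$ if $B$ is a crossing. So commutations arrange the following, simultaneously for all free $t$: the letters of height $\le t$ come first, then the block $W_{t+1}$, and then all other letters.

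Choose consecutive free integers $z<z'$ with $z'\ge z+2$. The periodic word contains a segment $W_{z+1}YW_{z'+1}$, where $Y$ runs from $G_{z+1}$ to $G_{z'}$. The heights of the thick letters of $Y$ take exactly the values $z+1,\dots,z'-1$. Let $\mu\ge z'-z-1$ be the number of these letters. Let $e_c$ be the last of them, $g$ its height and $I$ its section, and put $X=X_c(I)$.

If a segment $w$ runs from just after $e_c$ to $G_{t+1}$, then Proposition 1 places $E_cw$ in degrees at least
$$t-g-\Big\lfloor\frac{t-\operatorname{ht}X}{n}\Big\rfloor\ \ge\ t-g-1-\Big\lfloor\frac{t-g-2}{n}\Big\rfloor.\tag{5}$$
Here we used that $h_l(G_{t+1})\ge t$, that $t-\lfloor(t-\operatorname{ht}X)/n\rfloor$ is nondecreasing in $t$, and that $\operatorname{ht}X\ge g+2-n$ by Lemma 2.

*Case 1: $\mu\ge g-z+1$.* Cut just before $Y$, so that $t=z+2k$. Adding $\mu$ to the right side of (5) gives at least $s_0$, because $g>z$.

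In the remaining cases $g=z'-1$ and $\mu=g-z$. The letters of $Y$ after $e_c$ are crossings of height at most $g+1$. All of them except the sides of $e_c$ commute with $e_c$.

*Case 2: no side follows $e_c$.* Move $e_c$ to the end of $Y$ and cut just before it, so that $t=g+2k$. Adding 1 to the right side of (5) gives $s_0$.

*Case 3: no side precedes $e_c$.* By (3), $X=F_c(I)$, which has height $g$. If $g\ge z+2$, cut just before $Y$. Adding $\mu$ to the left side of (5) gives
$$2k-\lfloor(z+2k-g)/n\rfloor\ge s_0.$$
If $g=z+1$, cut just before $W_{z+1}$, so that $t=z+2k-1$. The letter $\sigma_c$ of $W_{z+1}$ can be moved next to $e_c$, and $\sigma_ce_c\simeq E_c[2]$. Adding 2 to the left side of (5) gives $s_0$.

*Case 4: one side precedes $e_c$ and the other follows it.* Say the left side follows. It has the largest possible height in $Y$, and $F_c(I)+(1,1)$ belongs to $W_{z'+1}$. So commutations produce a segment $e_c\sigma_{c-1}\sigma_c$. By (2) we replace it with $\sigma_{c-1}\sigma_ce_{c-1}$. The right side of the new thick letter precedes it, so its weight is $c-1$ or 0. The other weights do not change, and induction applies. The other possibility is symmetric. ∎

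For the diagrams that compare consecutive torus links we need the bound $s$.

**Proposition 3.** *For $1\le p<n$, the closure of $e_p\sigma_{p+1}\cdots\sigma_{n-1}\delta^k$ starts in degree $s$.*

**Proof:** For $l\ge2$ we have $\sigma_l\delta\simeq\delta\sigma_{l-1}$ and, by (2), $E_l\delta\simeq\delta E_{l-1}$. Applying these relations and rotating the word $p-1$ times, we reach $e_1\sigma_2\cdots\sigma_{n-p}\delta^k$.

We use Proposition 1 with $J=\{y\le0\}$ and $J'=\{y\le k\}$, treating $\sigma_2,\dots,\sigma_{n-p}$ as inserted letters. Here $X=(2-n,2-n)+(-1,0)+(0,0)$ is awkward to use directly, so we work with $\theta X$, which is the crossing $(2,1)$. Also $F_l(J')=(k+l,k)$. Thus the word lies in $\langle E_l[2k+l-\nu_l]\rangle_l$.

The crossing $\theta^{2m+3}X=(2+(m+1)n,\,1+(m+1)n)$ is not in $J'$, so $\nu_l\le2m+2$ for all $l$. The crossing $\theta^{2m+2}X=(1+(m+1)n,\,2+mn)$ is not $\le(k+1,k)$, so $\nu_1\le2m+1$. Hence every shift is at least $2k-2m$. ∎

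This section used only the relations of Section 2.1 and the cyclic invariance of the closure. So Propositions 2 and 3 apply equally to the complexes $\bar C$ and $HH^a$.

## 5. The main result

### 5.1 Stability for torus links

**Proof of the isomorphism in Theorem 2:** Let $k'>k$, and let $K$ be the kernel of the map $C(\delta^{k'})\to C(\delta^k)$ that smooths the first $k'-k$ factors. Smoothing one letter at a time filters $K$ by the closures of
$$e_p\sigma_{p+1}\cdots\sigma_{n-1}\delta^{k''},\qquad k\le k''<k'.\tag{6}$$
The function $k-\lfloor k/n\rfloor$ is nondecreasing. By Proposition 3, $K$ is therefore homotopy equivalent to a complex of free abelian groups in degrees $\ge s$.

So $H_N^i(\delta^{k'})\to H_N^i(\delta^k)$ is an isomorphism for $i<s-1$. For $i=s-1$ it is injective, and its cokernel embeds in the torsion-free group $H^s(K)$. It remains to show that the two ranks agree in degree $s-1$.

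Let $\bar K=\bar C(\delta^{k'})/\bar C(\delta^k)$ and $K^a=HH^a(\delta^{k'})/HH^a(\delta^k)$. By Proposition 3, none of these complexes has homology in degrees less than $s$. By (F1) the $K^a$ form a resolution of $\bar K$, and so $H_s(K^0)\to H_s(\bar K)$ is onto. Since $s-1$ is odd, (F2) shows that $H_s(HH^0(\delta^{k'}))\to H_s(K^0)$ is onto.

It follows that $H_s(\bar C(\delta^{k'}))\to H_s(\bar K)$ is onto. The long exact sequence now gives $H_{s-1}(\bar C(\delta^k))\cong H_{s-1}(\bar C(\delta^{k'}))$. By duality, the ranks agree. ∎

### 5.2 Stability for positive braid links

**Proof of the isomorphisms in Theorem 1:** Let $D$ be the closure of $w$. By Lemma 1, smoothing the inserted letters gives a map $C(w)\to C(\delta^k)$. Its kernel is filtered by the resolutions of those letters that contain at least one thick edge. By Proposition 2, the kernel is homotopy equivalent to a complex of free abelian groups in degrees $\ge s_0$. Hence
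$$H_N^i(w)\to H_N^i(\delta^k)\ \text{ is injective with torsion-free cokernel for } i<s_0,\tag{7}$$
and it is bijective for $i<s_0-1$.

Fix $i<R(n,k)$, and put $w'=w\delta^{k'}$ with $k'$ large. Applying the last assertion with $k'$ in place of $k$, and then Theorem 2, we get
$$H_N^i(w')\cong H_N^i(\delta^{k'})\cong H_N^i(\delta^k).$$
The composite $H_N^i(w')\to H_N^i(w)\to H_N^i(\delta^k)$ is a map of the form (7) between groups of equal rank. It is therefore bijective. So the second map is onto, and it is injective by (7). ∎

## 6. Sharpness of the range

In this section the coefficients are rational.

**Lemma 5.** *Let $w$ be a positive braid word.*

(a) *If $j-i\le1$ and $(i,j)\ne(0,0)$, then $H_N^{i,j}(w)=0$.*

(b) *If $d\ge0$ and $j-i\le d$, then $H_N^{i,j}(e_p\sigma_p^dw)=0$.*

**Proof:** The smoothing map is an isomorphism on $H_N^{0,0}$. So (a) for $w$ and $\sigma_pw$ implies (b) for $d=0$, by the long exact sequence. Relation (1) then gives (b) for all $d$.

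We prove (a) by induction on the length of $w$, in the manner of Van Buskirk [VB]. By [GP, Theorem 3.2.9], braid relations and rotations turn $w$ either into a word with no repeated letter or into a word $\sigma_p^2w'$. In the first case the link is trivial, its homology lies in $C^0$, and (a) is clear. In the second case, (b) for $e_p\sigma_pw'$ shows that $H_N^{i,j}(\sigma_p^2w')$ embeds in $H_N^{i,j}(\sigma_pw')$ for $j-i\le1$. ∎

For each $p$ we can write $\Delta^2=\sigma_p^2w$ with $w$ positive and commuting with $\sigma_p$. So $\Delta^{2m}$ has $\sigma_p^{2m}$ as a left factor.

We also need the standard expression for the graded Euler characteristic in terms of the Hecke algebra (see [Jo]). With $\sigma_p=1-qE_p$ and $E_p^2=(q+q^{-1})E_p$, it reads
$$\chi(w)=\sum_{\lambda\vdash n}\operatorname{tr}_\lambda(w)\,S_\lambda(1,q^2,\dots,q^{2N-2}),\tag{8}$$
where $S_\lambda$ is the Schur polynomial. The full twist acts on the module $\lambda$ by $q^{2\kappa}$, where $\kappa$ is $\binom n2$ minus the sum of the contents of $\lambda$. There are three kinds of terms.

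- For $\lambda=(n)$, all $E_p$ act by zero.
- For $\lambda=(n-1,1)$, we have $\kappa=n$ and $S_\lambda=q^2+O(q^4)$.
- For all other $\lambda$, we have $\kappa\ge2n-2$ and $S_\lambda=O(q^4)$.

**Proof of sharpness in Theorem 2:** Since $\delta^n=\Delta^2$, the trace $\operatorname{tr}_\lambda(\delta^k)$ is $q^{2k\kappa/n}$ times its value at $q=1$. For $\lambda=(n-1,1)$ that value is $-1$ if $r\ne0$, and $n-1$ if $r=0$.

Let $K$ be as in Section 5.1, with $k'$ large. By (8), the coefficient $\varepsilon$ of $q^{2k+2}$ in $\chi(K)$ is $1$ if $r\ne0$, and $1-n$ if $r=0$.

The words (6) contain the central factor $\Delta^{2m}$. By Lemma 5(b), $H^{i,j}(K)=0$ for $j-i\le2m$. So $H^{i,2k+2}(K)$ can be nonzero only for $i=s$ and $i=s+1$. Let $A_i$ and $B_i$ be the dimensions of $H_N^{i,2k+2}$ for $T_{n,\infty}$ and $T_{n,k}$, respectively. The long exact sequence and the isomorphisms in degrees below $s$ give
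$$A_s-B_s=\varepsilon+(A_{s+1}-B_{s+1}),\qquad 0\le A_{s+1}-B_{s+1}\le A_{s+1}.$$
If $r\ne0$, it follows that $A_s>B_s$.

If $r=0$, it suffices to show that $A_{s+1}=0$, for then $A_s<B_s$. We use (F3). The linear function $(n-1)(j-i)-i$ takes the value $n-2$ at $(s+1,2k+2)$. On $u_p$ it is nonnegative, and it vanishes only for $p=n-1$. On $\xi_p$ it is at least $n-2$, with equality only for $N=2$ and $p=n-1$. Since $s+1$ is odd, the only possible monomial of this bidegree is $\xi_{n-1}u_{n-1}^{m-1}$. It is not a cycle, so $A_{s+1}=0$. ∎

**Proof of sharpness in Theorem 1:** If $2r\le n+1$, we take the closure of $\delta^k$. So let $2r\ge n+2$. Then $n\ge4$ and $R(n,k)=s_0=s-1$.

Put $p=\lfloor n/2\rfloor$, choose $t$ so that $W_{t+1}$ contains $\sigma_p$, and let $W=W_{t+1}\cdots W_{t+2k}$. Let $D$ be the closure of $\sigma_pW$. It has waist at least $2k$ by Lemma 1. Smoothing its first letter gives $T_{n,k}$, with kernel $C(e_pW)$.

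*The kernel lies in a single degree when $j=2k+2$.* Any $n$ consecutive factors of $W$ multiply to $\Delta$, because each pair of strands crosses exactly once in them. Since $2k>(2m+1)n$ and $\Delta^2$ is central, both $\Delta^{2m+1}$ and $\Delta^{2m}W_{t+1}\Delta$ are left factors of $W$. The second of these has $\sigma_p^{2m+2}$ as a left factor. By Lemma 5(b) and Proposition 2, $H_N^{i,2k+2}(e_pW)$ vanishes unless $i=s_0$.

*Its Euler characteristic.* We use (8). For $0<q<1$, each irreducible module has an inner product for which the $\sigma_l$ are self-adjoint, given by Young's orthogonal form. The $\sigma_l$ have eigenvalues among $1$ and $-q^2$, so their norms are at most 1. The operator $\Delta$ is self-adjoint, so its norm is $q^\kappa$. Thus every $\lambda$ of the third kind contributes only in degrees at least
$$(2m+1)(2n-2)+4>2k+2.$$

The right module $(n-1,1)$ has a basis $\alpha_1,\dots,\alpha_{n-1}$ in which $\alpha_lE_c$ equals $(q+q^{-1})\alpha_c$, $\alpha_c$ or $0$, according as $|l-c|$ is $0$, $1$ or larger. Let $a,b$ be the strands at positions $p,p+1$ at the section $G_t$. A word from $G_t$ to $I$ sends $\alpha_p$ to
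$$\sum_l(-q)^{h_l(I)-h_p(G_t)}\,\eta_l\,\alpha_l,\qquad \eta_l=\mathbf 1_{\Lambda_l(I)}(a)-\mathbf 1_{\Lambda_l(I)}(b).$$
This follows by induction. Both the action of a crossing in column $c$ and the change of $\Lambda_c$ replace $\eta_c$ by $\eta_{c-1}+\eta_{c+1}-\eta_c$, where $\eta_0=\eta_n=0$.

Write $F_p(G_t)=(v+p,v)$. By (3), $a\equiv v+1$ and $b\equiv v+p+1$. At the end of $W$ we have $\Lambda_p=\{v+r+1,\dots,v+r+p\}$. Since $p<r$ and $r+p\ge n+1$, this set contains $a$ and not $b$. So in $\alpha_pW$ the coefficient of $\alpha_p$ is $q^{2k}$, and those of $\alpha_{p\pm1}$ are $O(q^{2k+1})$.

The trace of $qE_pW$ is the coefficient of $\alpha_p$ in $q\,\alpha_pWE_p$, which is $q^{2k}+O(q^{2k+2})$. Hence the coefficient of $q^{2k+2}$ in $\chi(e_pW)$ is $-1$, and $H_N^{s_0,2k+2}(e_pW)=\mathbb Q$.

*Conclusion.* By Section 5.2, the smoothing map is onto in degree $s_0-1$. So we have an exact sequence
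$$0\to\mathbb Q\to H_N^{s_0,2k+2}(D)\to H_N^{s_0,2k+2}(T_{n,k})\to0.$$
By Theorem 2, the group on the right is the stable one. ∎

## 7. Low-degree homology and thickness

**Lemma 6.** *Present a prime positive braid link $L$ as a closed positive braid on the least possible number $n$ of strands. If $n\ge3$, the waist is at least 4.*

**Proof:** The waist is nonzero because $L$ is non-split. Suppose that a circuit has cost 2. If it passes through a crossing, we move it into an adjacent column at that letter. So we may assume that it uses two columns $l,l+1$ and passes through no crossing.

The cyclic word is then $w_1w_2$, with $\sigma_l$ absent from $w_1$ and $\sigma_{l+1}$ absent from $w_2$. Commutations and a rotation turn it into a word in $\sigma_1,\dots,\sigma_l$ followed by a word in $\sigma_{l+1},\dots,\sigma_{n-1}$. So $L$ is a connected sum of two closed positive braids on fewer strands. One of them must be $L$, which contradicts minimality. ∎

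**Proof of Theorem 3:** We recall the computation for two strands. By (1),
$$\sigma_1^3\simeq(1\to E_1\{1\}\to E_1\{3\}\to E_1\{5\}),$$
and $\sigma_1^2$ gives the first three terms. The closure of $E_1$ is the cohomology of the manifold of pairs of orthogonal lines in $\mathbb C^N$. After closing, the three maps are a surjection, zero, and multiplication by $x_1-x_2$. The last map has cokernel $\mathbb Z[x]/(x^N,Nx^{N-1})$. This gives the stated groups for the Hopf link and the trefoil.

By Theorem 2, $T_{2,k}$ has the homology of the trefoil in degrees $i\le3$ for every $k\ge3$. Any other prime $L$ has, by Lemma 6, a diagram with $n\ge3$ and waist at least 4. Since $R(n,2)=4$, Theorem 1 identifies its homology in these degrees with that of $T_{n,2}=T_{2,n}$. This proves the theorem for prime links.

By Cromwell's theorem [Cr], the prime factors of a non-split positive braid link are positive braid links. We use the connected sum formula. A marked point makes $C(L)$ a complex of free modules over $A=\mathbb Z[x]/(x^N)$, and $C(L_1\#L_2)\simeq C(L_1)\otimes_AC(L_2)$.

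Suppose that the theorem holds for $L_1$ and $L_2$. Theorem 1 for $k=1$ gives $H_N^0(L_\alpha)\cong A$, as $A$-modules. Let $K_\alpha$ be the cone of the resulting map $A\to C(L_\alpha)$. Since $H_N^1=0$ and $H_N^2$ is free, $K_\alpha$ has no homology below degree 2 over any field. Over a field $A$ is self-injective, so $K_\alpha$ becomes homotopy equivalent to a complex of free modules in degrees $\ge2$.

Therefore $K_1\otimes_AK_2$ has no homology below degree 4 over any field, and hence none over $\mathbb Z$. This complex is the total complex of
$$A\to C(L_1)\oplus C(L_2)\to C(L_1\#L_2).$$
So $H_N^i$ is additive under connected sums for $1\le i\le3$. ∎

**Proof of Theorem 4:** The coefficients are rational. For a non-split positive braid link $L$, let $P(L)$ be its number of prime factors and $b(L)$ the first Betti number of its fiber surface. Put $\rho(L)=\dim H_N^{4,6}(L)$. By Theorem 3,
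$$\dim H_N^{2,4}(L)=P(L),\qquad H_N^{3,6}(L)=0.$$

Let $L$ be a counterexample with $b(L)$ least, presented on the least number $n\ge3$ of strands. As in Lemma 5, we may assume that the word is $\sigma_p^2w$. Let $L_0$ and $L_-$ be the closures of $\sigma_pw$ and $w$.

By Lemma 6, $\sigma_p^2w$ has waist at least 4. So does $\sigma_pw$, because a circuit can avoid its first crossing at no extra cost. Hence $L_0$ has the homology of the trefoil in degrees $i\le3$. By Theorem 3 it is prime and is not the Hopf link. Every generator occurs at least twice in $\sigma_pw$, so $L_-$ is non-split.

We have $e_p\sigma_pw\simeq e_pw[1]\{2\}$, and $H_N^{4,4}(e_pw)=0$ by Lemma 5. So there are exact sequences
$$0\to H_N^{3,4}(e_pw)\to H_N^{4,6}(L)\to H_N^{4,6}(L_0)\to0,$$
$$H_N^{2,4}(L_0)\to H_N^{2,4}(L_-)\to H_N^{3,4}(e_pw).$$
Since $\rho(L)=0$, we get $\rho(L_0)=0$ and $P(L_-)\le1$. By minimality, $L_0=T_{2,k}$ for some $k\ge3$. Then $b(L_-)=k-2>0$, so $L_-$ is prime.

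We now use Baader's classification [Ba]. The prime positive braid links with definite symmetrized Seifert form correspond bijectively to the Dynkin diagrams of types $A$, $D$ and $E$. The form is, up to sign, the corresponding root lattice, and $A_{k-1}$ corresponds to $T_{2,k}$.

The fiber of $L_-$ is obtained from that of $L_0$ by cutting a band, so its lattice embeds in $A_{k-1}$. Root lattices of types $D$ and $E$ do not embed in one of type $A$. Hence $L_-=T_{2,k-1}$.

By the skein relation, $L$ has the Conway polynomial of $T_{2,k+1}$. So the symmetrized Seifert forms of these two links have the same rank $k$ and the same determinant, including its sign. Both contain the form of $T_{2,k}$ with corank one. Thus the form of $L$ is definite, with determinant $\pm(k+1)$. Baader's classification now gives $L=T_{2,k+1}$, a contradiction.

Finally, for $N=2$ the nonzero groups in bidegrees $(0,2)$, $(0,0)$ and $(4,6)$ lie on the three diagonals $j-2i=2,0,-2$. ∎

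## References

[AW] M. Abel, M. Willis, *Colored Khovanov–Rozansky homology for infinite braids*, arXiv:1709.06666.

[Ba] S. Baader, *Positive braids of maximal signature*, Enseign. Math. 59 (2013).

[BGHW] W. Ballinger, E. Gorsky, M. Hogancamp, J. Wang, *Stable deformed $\mathfrak{gl}_N$ homology of torus knots*, arXiv:2507.00175.

[BM] M. Borodzik, N. Manikandan, *HOMFLY-PT homology, positivity and applications via spectral sequence*, arXiv:2612.00361.

[Ch] Z. Cheng, *Khovanov and knot Floer homology of fibered positive links*, arXiv:2610.16539.

[Cr] P. Cromwell, *Positive braids are visually prime*, Proc. London Math. Soc. 67 (1993).

[DGS] Á. Del Valle Vílchez, J. González-Meneses, M. Silvero, *Positive 3-braids, Khovanov homology and Garside theory*, arXiv:2504.06194.

[GP] M. Geck, G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford University Press, 2000.

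[HM] M. Hogancamp, A. Mellit, *Torus link homology*, arXiv:1909.00418.

[IW] G. Islambouli, M. Willis, *The Khovanov homology of infinite braids*, arXiv:1610.04582.

[Jo] V. F. R. Jones, *Hecke algebra representations of braid groups and link polynomials*, Ann. of Math. 126 (1987).

[KMMS] M. Kegel, N. Manikandan, L. Mousseau, M. Silvero, *Khovanov homology of positive links and of L-space knots*, arXiv:2304.13613.

[Kh1] M. Khovanov, *Patterns in knot cohomology I*, Experiment. Math. 12 (2003), arXiv:math/0201306.

[Kh2] M. Khovanov, *Triply-graded link homology and Hochschild homology of Soergel bimodules*, Internat. J. Math. 18 (2007).

[KR] M. Khovanov, L. Rozansky, *Matrix factorizations and link homology*, Fund. Math. 199 (2008).

[Li] C. Li, *The last three T-degrees in triply-graded link homology*, arXiv:2505.14182.

[QR] H. Queffelec, D. Rose, *The $\mathfrak{sl}_n$ foam 2-category: a combinatorial formulation of Khovanov–Rozansky homology via categorical skew Howe duality*, Adv. Math. 302 (2016).

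[Ra] J. Rasmussen, *Some differentials on Khovanov–Rozansky homology*, Geom. Topol. 19 (2015), arXiv:math/0607544.

[Ro] L. Rozansky, *An infinite torus braid yields a categorified Jones–Wenzl projector*, arXiv:1005.3266.

[RW] L.-H. Robert, E. Wagner, *A closed formula for the evaluation of foams*, Quantum Topol. 11 (2020).

[St] M. Stošić, *Khovanov homology of links and graphs*, PhD thesis, Instituto Superior Técnico, 2006, arXiv:math/0605579.

[Sto] A. Stoimenow, *On polynomials and surfaces of variously positive links*, J. Eur. Math. Soc. 7 (2005).

[VB] J. Van Buskirk, *Positive knots have positive Conway polynomials*, Lecture Notes in Math. 1144, Springer, 1985.

**Correction to the proof of Proposition 3.** The expression given there for $X$ should read $X=(1,\,2-n)$, by (3). The proof uses only $\theta X=(2,1)$, which is as stated.
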